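# HANDLE EXPANSIONS IN CYCLICALLY FIVE-CONNECTED CUBIC GRAPHS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Let $G$ be a cubic graph of girth at least five. A *handle expansion* of $G$ is obtained by subdividing two edges and joining the new vertices, without creating a circuit of length less than five. Robertson, Seymour and Thomas proved that, with certain exceptions, if $G$ and $H$ are non-isomorphic cyclically 5-connected cubic graphs and $H$ topologically contains $G$, then $H$ contains a handle expansion or a "circuit expansion" of $G$. We determine the structure of $H$ whenever it contains no handle expansion, excluding no pair $G,H$ and assuming nothing about the connectivity of $G$. Either $H$ arises from $G$ by repeatedly replacing pentagons with planar pieces, or $G$ is a biladder and $H$ arises in this way from a larger biladder, or $G$ is the Petersen graph and $H$ is projective planar, or $G$ is the Dodecahedron and $H$ is planar. The converse holds if $G$ has no large planar piece cut off by five or fewer edges. For dodecahedrally connected $H$ we obtain a necessary and sufficient condition for every $G$.

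## 1. INTRODUCTION

A splitter theorem says that a well-connected graph can be built, by small steps, from any well-connected graph that it contains. For 3-connected cubic graphs Tutte [9] showed that one kind of step suffices: subdivide two edges and join the new vertices. This paper describes how that step can fail for cyclically 5-connected cubic graphs. Throughout, $H$ *contains* $G$ if some subgraph of $H$ is isomorphic to a subdivision of $G$.

Let $G$ be a cubic graph of girth at least five. Two edges are *diverse* if they are disjoint and no edge joins an end of one to an end of the other. A *handle expansion* of $G$ is obtained by subdividing two diverse edges and joining the new vertices. A *pentagon* is a circuit of length five. A *circuit expansion* is obtained by subdividing each edge of a pentagon once and joining the five new vertices, in cyclic order, to the vertices of a new pentagon. Both operations keep the girth at least five, and both preserve cyclic 5-connectivity [7].

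For $p\ge5$, $p\ne6,8$, the *biladder* $\Lambda_p$ has vertices $u_i,v_i$ $(i\in\mathbb Z_p)$ and edges $u_iu_{i+1}$, $u_iv_i$, $v_iv_{i+2}$. Biladders are cyclically 5-connected; $\Lambda_5$ is the Petersen graph and $\Lambda_{10}$ is the Dodecahedron.

Generation theorems for cyclically 5-connected cubic graphs were found by Barnette [2] and Butler [3] in the planar case, and by McCuaig [4] and Aldred, Holton and Jackson [1] in general. The strongest splitter theorem we know of is due to Robertson, Seymour and Thomas [7, (1.3)].

**(1.1)** *Let $G,H$ be non-isomorphic cyclically 5-connected cubic graphs, not both biladders, where $H$ contains $G$. Suppose that $H$ does not contain $\Lambda_7$ if $G=\Lambda_5$, and does not contain $\Lambda_{12}$ if $G=\Lambda_{10}$. Then $H$ contains a handle or circuit expansion of $G$.*

They also showed that a stronger connectivity assumption on $H$ makes circuit expansions unnecessary, with the same exclusions. These theorems say nothing about the excluded pairs. Moreover, when there is no handle expansion, (1.1) finds one more graph inside $H$ but does not describe $H$.

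Let $C$ be a pentagon of $G$. Subdivide its edges any number of times to form a circuit $C'$. Let $J\ne C'$ be a connected plane graph with outer boundary $C'$, otherwise disjoint from $G$. If replacing $C$ by $J$ gives a cubic graph of girth at least five, we say that this graph is obtained by *patching $C$*, with *patch* $J$. A *patching of $G$* is a graph obtained from $G$ by a finite, possibly empty, sequence of such operations. Our main result is the following.

**(1.2)** *Let $G$ be a cubic graph of girth at least five, and let $H$ be a cyclically 5-connected cubic graph that contains $G$ but no handle expansion of $G$. Then one of the following holds:*

*(i) $H$ is a patching of $G$;*

*(ii) $G=\Lambda_p$, and $H$ is a patching of $\Lambda_q$ for some $q>p$ of the same parity;*

*(iii) $G=\Lambda_5$, and $H$ is projective planar and contains $\Lambda_7$;*

*(iv) $G=\Lambda_{10}$, and $H$ is planar and contains $\Lambda_{12}$.*

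There is a converse. Call a set $X$ of vertices *flat* if the subgraph it induces can be drawn in a disc so that all vertices with a neighbor outside $X$ lie on the boundary. A *planar shore* of $G$ is a flat set in a subdivision of $G$ that includes at least six vertices of $G$ and is left by at most five edges.

**(1.3)** *Let $G$ be a cubic graph of girth at least five. Each of (iii), (iv) implies that $H$ contains no handle expansion of $G$. If $G$ has no planar shore, then so does each of (i), (ii).*

Some hypothesis is needed in the second statement, since a large patch can contain any given planar cubic graph.

As in [8], a cyclically 5-connected cubic graph $H$ is *dodecahedrally connected* if no flat set $X$ with $|X|,|V(H)-X|\ge7$ is left by exactly five edges. For such graphs the answer is exact for every $G$.

**(1.4)** *Let $H$ be dodecahedrally connected, and let it contain a cubic graph $G\not\cong H$ of girth at least five. Then $H$ contains no handle expansion of $G$ if and only if both graphs are biladders, or $G$ is the Petersen graph and $H$ is projective planar, or $G$ is the Dodecahedron and $H$ is planar.*

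We do not use (1.1). It is a special case of the next corollary.

**(1.5)** *Let a cyclically 5-connected cubic graph $H$ contain a cubic graph $G\not\cong H$ of girth at least five. Then $H$ contains a handle or circuit expansion of $G$, unless both graphs are biladders or (iii) or (iv) holds. If $G$ is not cyclically 5-connected, then $H$ contains a handle expansion of $G$.*

Neither (iii) nor (iv) can be omitted here. Adding a handle inside the heptagonal region of $\Lambda_7$, or a hexagonal region of $\Lambda_{12}$, gives a graph on 16 or 26 vertices, while the circuit expansions of $\Lambda_5$ and $\Lambda_{10}$ have 20 and 30 vertices. We do not determine which graphs in (iii) and (iv) contain a circuit expansion.

Finally, all handles can be added first.

**(1.6)** *Let a cyclically 5-connected cubic graph $H$ contain a cubic graph $G$ of girth at least five that is not a biladder. Then $H$ is a patching of a graph obtained from $G$ by a possibly empty sequence of handle expansions.*

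Graphs are finite and simple. The set of edges with exactly one end in $X$ is $\delta X$, and $G|X$ is the subgraph induced by $X$. A cubic graph is *cyclically 5-connected* if it is 3-connected, has at least ten vertices, and $|\delta X|\ge5$ whenever $X$ and its complement both include a circuit. The *spokes* of a pentagon $C$ are the edges of $\delta V(C)$.

Let $U$ be a subgraph of $H$. A *$U$-path* is a path of positive length with its ends, but no other vertex or edge, in $U$. A *$U$-bridge* is either a $U$-path of length one, or a component of $H\backslash V(U)$ together with its edges to $U$ and their ends. The *feet* of a bridge are its vertices in $U$.

Section 2 sets up reroutings and augmenting sequences, both taken from [7], and analyzes doubled edges. Section 3 shows that bridges are confined to short paths or pentagons. Section 4 proves (i) in the absence of one configuration, which we call a stagger. Section 5 treats staggers and completes the proof of (1.2). Section 6 proves (1.3)–(1.6).

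## 2. MODELS AND LADDERS

In Sections 2–5, $G$ and $H$ satisfy the hypotheses of (1.2). We use two elementary facts, often without comment.

**(G)** If $x_1x_2x_3x_4x_5$ is a path of $G$, then $x_1x_2$ and $x_4x_5$ are diverse unless $x_1$ is adjacent to $x_5$. In particular, an edge of a pentagon is diverse from the spoke at the opposite vertex.

**(H)** A cyclically 5-connected cubic graph has girth at least five. If $X$ is a non-empty proper subset of its vertex-set and $|\delta X|\le4$, then $X$ or its complement has at most $|\delta X|-2$ vertices.

A *model* is a subdivision $S$ of $G$ in $H$. We identify its *branch vertices* with the vertices of $G$, and write $S_e$, $S_C$ for the parts corresponding to an edge $e$ or a circuit $C$. Since $H$ is cubic, each foot of an $S$-bridge $B$ is an interior vertex of some $S_e$ and belongs to no other bridge. We then say that $B$ is *attached to* $e$, and let $A(B)$ be the set of such edges. The bridge is *wide* if no path of $G$ of length three includes $A(B)$.

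An $S$-path with ends in $S_e$ and $S_f$ *joins $e$ to $f$*. By hypothesis, in no model does such a path join diverse edges. Hence the ends of an $S$-path $P$ are connected by a path of $S$ with at most two branch vertices. This path is unique by the girth of $G$, and we call it the *span* of $P$. The number of its branch vertices is the *type* of $P$, and they cut the span into *pieces*. A path of type 2 is a *chord*, and it is *parallel to* $uv$ if its span contains $u$ and $v$. A *stagger* is a pair of disjoint chords of some model whose spans meet but have no branch vertex in common.

*Rerouting along $P$* produces a model $S'$ by deleting from $S\cup P$ the edges and interior vertices of a piece $R$, as follows. We call these pieces *removable*.

- In type 0, $R$ is the span.
- In type 1, let $P$ join $e$ to $f$, and let $g$ be the third edge at their common end. Either piece may be used. If $R\subseteq S_e$, then $P$ becomes part of $S'_e$, the other piece becomes part of $S'_g$, and $R$ joins $e$ to $g$.
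- In type 2, let $P$ join $uu_1$ to $vv_1$ and be parallel to $uv$, and let $uu_2,vv_2$ be the other edges at $u,v$. Then $R=S_{uv}$ and $S'_{uv}=P$. The other two pieces become parts of $S'_{uu_2}$ and $S'_{vv_2}$, and $R$ joins $uu_2$ to $vv_2$.

Let $J,Z$ be disjoint non-null subgraphs of $H$ of minimum degree at least two. Let $L_1,\dots,L_k$ be disjoint paths from $J$ to $Z$ with no interior vertex in $J\cup Z$. We call them *legs*, and their ends in $J$ *roots*. Let $U$ be the union of $J$, $Z$ and the legs. An *augmenting sequence* is a sequence of disjoint $U$-paths $Q_1,\dots,Q_n$, with $Q_i$ running from $x_i$ to $y_i$, such that

- $x_1\in V(J)$ and $y_n\in V(Z)$, and
- for $i<n$, the vertices $x_{i+1},y_i$ are interior to the same leg, with $x_{i+1}$ nearer to $J$.

If $n=1$, we call $Q_1$ an *exit*.

**(2.1)** *Let $2\le k\le4$. Then there is an augmenting sequence, and there is a system of $k+1$ legs whose ends include all ends of $L_1,\dots,L_k$. If $J$ is a circuit, then some circuit disjoint from $Z$ has $k$ legs, ending at the same vertices of $Z$ in the same cyclic order, and has an exit.*

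*Proof.* Let $Y$ be the set of vertices reachable from $J$ when edges of legs may be traversed only towards $J$. If $Y$ misses $Z$, then $\delta Y$ consists of one edge of each leg, contrary to (H). So there is such a path from $J$ to $Z$, with no interior vertex in $J\cup Z$. Its maximal subpaths using no edge of a leg form an augmenting sequence. Its symmetric difference with the legs supplies the $k+1$ legs.

For the last statement choose the circuit, the legs and the sequence with $n$ minimum, and suppose $n>1$. Let $y_1$ lie on the leg $L$ with root $r$. One of the two arcs of $J$ between $r$ and $x_1$ has at most one root in its interior. Replace that arc by $Q_1\cup L[r,y_1]$, and shorten $L$ to start at $y_1$. If the arc had an interior root, extend that leg along the arc to $x_1$. The cyclic order is unchanged. If $j$ is the largest index with $x_j\in V(L[r,y_1])$, then $j\ge2$ and $Q_j,\dots,Q_n$ is an augmenting sequence for the new circuit, a contradiction. $\square$

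Let $uv\in E(G)$, and let $Z$ be a subdivision of $G\backslash\{u,v\}$ in $H$. The other neighbors $u_1,u_2$ of $u$ and $v_1,v_2$ of $v$ are the *terminals*. They are distinct and pairwise non-adjacent. No vertex of $G\backslash\{u,v\}$ is adjacent to both $u_1,u_2$ or to both $v_1,v_2$.

A *ladder at $uv$* is a circuit disjoint from $Z$ with four legs to the terminals, in which the legs to $u_1,u_2$ are consecutive. We name each of its four arcs by the two corresponding terminals. The arcs $u_1u_2$ and $v_1v_2$ are the *rails*, and the other two are the *rungs*. Deleting either rung leaves a model, of which that rung is a chord. Conversely, a chord and its span form a ladder. An exit of a ladder ends in the interior of the path representing some edge $h$ of $G\backslash\{u,v\}$, and we say that it *lands on* $h$.

**(2.2)** *Let a ladder with cyclic order $u_1,u_2,v_2,v_1$ have an exit that lands on $h$.*

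*(a) If the exit starts on the rung $u_1v_1$, then $h\in\{u_1z,zv_1\}$ for a common neighbor $z$ of $u_1,v_1$.*

*(b) If it starts on the rail $u_1u_2$, then either $h=u_iz_i$ for some $i$ and some vertex $z_i$, or $h=z_1z_2$ for a pentagon $uu_1z_1z_2u_2$. The neighbor of $u_i$ other than $u,z_i$ is adjacent to $v_i$; in the second case this holds for both $i$.*

*(c) In the second case of (b) there is a stagger. In the other cases some model has a wide bridge.*

*Proof.* (a) In the model that keeps the rung $u_1v_1$, the exit joins $uv$ to $h$. So $h$ is incident with a terminal, and by symmetry we may assume $h=u_iz$. In the other model, this rung and the exit lie in a bridge attached to $uu_1$, $vv_1$ and $h$, and that bridge is wide. By (G), $z$ is adjacent to $v_1$.

Suppose $i=2$. Reroute along the chord, formed by the exit and part of the rung, that joins $h$ to $vv_1$. It is parallel to $zv_1$, so the rest of the rung now joins $zv_1$ to $uu_1$. These edges are diverse by (G), applied to the pentagon $uu_2zv_1v$. Hence $i=1$.

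(b) The two models show that $h$ is diverse from neither $uu_1$ nor $uu_2$, which gives the two cases. By symmetry let $i=1$, and let $z'$ be the third neighbor of $u_1$. Take the model $S$ of which the rung $u_1v_1$ is a chord $P$. The span of the exit has a piece $R\subseteq S_{uu_1}$, and $R$ contains an end of $P$.

In the first case reroute along the exit, deleting $R$. Then $R\cup P$ lies in a bridge attached to $u_1z'$, $uu_1$ and $vv_1$, and that bridge is wide. In the second case the exit and $P$ form a stagger, and after rerouting along the exit, $P$ joins $u_1z'$ to $vv_1$. In both cases $z'$ is adjacent to $v_1$ by (G). This also proves (c). $\square$

## 3. TWISTS AND BRIDGES

A *theta* is a union of three internally disjoint paths with the same ends, called *strands*. A *twist at $uv$* is a theta disjoint from $Z$ with four legs to the terminals, such that every strand has a root. The strand with two roots is *heavy*, and the other two are *light*.

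**(3.1)** *There is no twist.*

*Proof.* We first show the following.

(1) *No twist has an exit starting on a light strand.*

Name each root by its terminal. Let the strands, with ends $a,b$, pass in order through $a,s,b$, through $a,x,q,b$ and through $a,p_1,p_2,b$, where $s,q,p_1,p_2$ are the roots and the exit starts at $x$. Take the circuit formed by two strands, and extend the legs or exit on the third strand along it to $a$ or $b$. This gives circuits with the four legs and the exit in each of the cyclic orders
$$\mathrm{I}:(x,s,p_1,p_2,q),\quad \mathrm{II}:(x,p_1,p_2,s,q),\quad \mathrm{III}:(x,p_1,p_2,q,s),\quad \mathrm{IV}:(x,p_1,s,p_2,q).$$
We may assume that $q=u_1$.

If $u_2=s$, then II and III are ladders in which the exit starts on rungs with different pairs of terminals. If $u_2=p_2$, the same holds for I and IV. This is impossible, because by (2.2)(a) the edge $h$ on which the exit lands determines $z$, and hence the pair.

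If $u_2=p_1$, then II and IV are ladders with different cyclic orders, and in both the exit starts on the rail $u_1u_2$. By (2.2)(b) some neighbor of $u_1$ or $u_2$ is adjacent to both $v_1$ and $v_2$, a contradiction. This proves (1).

Call a subdivision of $K_4$, disjoint from $Z$, a *frame* if it has four legs to the terminals, rooted on four different edges of $K_4$.

(2) *If a frame has an augmenting sequence of length $n$, then some twist has one of length $n$ that starts on a light strand.*

Whether or not the two edges without a root are adjacent, we can name the vertices of $K_4$ as $a,b,c,d$ so that each of the paths $ad$, $abd$, $acd$, $bc$ carries exactly one root. The first three form a theta. By the symmetry between $b$ and $c$ we may assume that $x_1$ lies on $ad$, on $abd$, or on $bc$ between $b$ and the root. Extend the leg rooted on $bc$ along this edge to $c$. In the last case also extend $Q_1$ along it to $b$. This proves (2).

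We also observe the following. Suppose that a path, otherwise disjoint from a twist, its legs and $Z$, runs from a light strand to a vertex $y$. If $y$ lies on the heavy strand between its roots, then adding the path creates a frame. If $y$ is interior to a leg rooted on the heavy strand, then adding the path and the part of that leg up to $y$ creates a frame.

Now suppose that there is a twist. Let $Z^+$ be the union of $Z$, the two legs rooted on the heavy strand, and the part of that strand between their roots. The light strands form a circuit with four legs to $Z^+$. By (2.1) we can choose the twist so that this circuit has an exit to $Z^+$. By (1) the exit does not end in $Z$, so there is a frame. By (2.1) and (2), some twist has an augmenting sequence $Q_1,\dots,Q_n$ starting on a light strand. Choose these with $n$ minimum.

By (1), $n>1$. Let $y_1$ lie on the leg $L$ with root $r$, and let $j\ge2$ be the largest index with $x_j\in V(L[r,y_1])$. If $r$ is on the heavy strand, then adding $Q_1\cup L[r,y_1]$ gives a frame with augmenting sequence $Q_j,\dots,Q_n$, and (2) contradicts the choice of $n$. If $r$ is on a light strand, apply the replacement in the proof of (2.1) to the circuit formed by the light strands. This gives a twist in which $Q_j,\dots,Q_n$ starts on a light strand, again a contradiction. $\square$

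**(3.2)** *For every model $S$ and every $S$-bridge $B$, the set $A(B)$ is included in a path of length three or in a pentagon.*

*Proof.* Suppose first that $B$ is attached to all three edges at a vertex $u$. Then $S\cup B$ includes a theta with one leg from each strand to the part of $S$ representing $G\backslash u$. By (2.1) this theta has four legs, with a root on every strand, that end at the three neighbors of $u$ and at an interior vertex $t$ of some $S_h$.

As in I, II and IV above, the theta yields circuits on which these legs occur in each of the three cyclic orders. So for every edge $e$ at $u$, some model has a path joining $e$ to $h$. Since $G$ has girth at least five, it follows that $h=vv_1$ for a neighbor $v$ of $u$. Extend the leg at $t$ along $S$ to $v_1$, and the leg at $v$ along $S$ to the third neighbor of $v$. This gives a twist at $uv$, contrary to (3.1).

We may therefore assume that $A(B)$ includes two disjoint edges, say $uu_1$ and $vv_1$, where $uv\in E(G)$. Suppose that $uu_2\in A(B)$. Take a subdivided star in $B$ with center $w$ and leaves on $S_{uu_1},S_{uu_2},S_{vv_1}$. The three paths from $u$ to $w$ through these leaves form a twist at $uv$. Thus $uu_2\notin A(B)$, and similarly $vv_2\notin A(B)$.

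Finally, let $h\in A(B)$ be incident with neither $u$ nor $v$. A chord in $B$ joining $uu_1$ to $vv_1$ is the rung $u_1v_1$ of a ladder, and $B$ includes an exit from that rung landing on $h$. By (2.2)(a), $h$ lies on a pentagon through $u_1uvv_1$. There is at most one such pentagon. $\square$

Thus for a wide bridge $B$ there is a pentagon $C$ with $A(B)\subseteq E(C)$, and $A(B)$ includes at least one of every two consecutive edges of $C$. We say that $B$ is wide *at $C$*. A *cross* on a circuit of $S$ is a pair of disjoint $S$-paths whose ends lie on the circuit and alternate.

**(3.3)** *Let $S$ be a model and $C$ a pentagon of $G$.*

*(a) No cross on $S_C$ consists of two chords.*

*(b) If $B$ is wide at $C$, then $S_C\cup B$ can be drawn in a disc with boundary $S_C$.*

*Proof.* Let $C=u_1uvv_1z$, with spokes $uu_2$ and $vv_2$. From (3.2) and the girth of $G$ we obtain:

(1) *In any model, a bridge attached to $uu_2$ and $uv$ is attached to no further edge of $C$, except possibly $vv_1$.*

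Let $P,Q$ be a cross on $S_C$. The span of $P$ lies in $S_C$. Let $x$ be the end of $Q$ in this span, and let $y$ be its other end.

Suppose that $P$ is a chord, joining $uu_1$ to $vv_1$ say. If $x\in V(S_{uv})$, then after rerouting along $P$ some bridge is attached to $uu_2$, $vv_2$ and an edge of $C$ other than $uv$, contrary to (3.2). So by symmetry $x\in V(S_{uu_1})$. If $y\in V(S_{vv_1})$, then $P$, $Q$ and $S$ give a twist at $uv$, whose strands run from $x$ to the end of $P$ on $S_{vv_1}$. If $y\in V(S_{v_1z})$, then after rerouting along $P$ the path $Q$ joins the diverse edges $uu_2$ and $v_1z$. Hence $y$ lies on $S_{uu_1}$ or $S_{u_1z}$, and (a) follows.

For (b), suppose that $P,Q\subseteq B$, so that a path of $B$ connects their interiors. If $P$ is a chord, then in the notation above, rerouting along $P$ gives a bridge attached to $uu_2$, $uv$ and one of $uu_1,u_1z$. This contradicts (1).

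Suppose that $P$ has type 1, joining $uu_1$ to $uv$, and let $y\in V(S_h)$. Rerouting with deletion of the piece in $S_{uv}$ gives a bridge attached to $uu_2$, $uv$ and $h$. So $h\in\{uv,vv_1\}$ by (1). Deleting the other piece instead gives $h\in\{uu_1,u_1z\}$, a contradiction.

Thus every cross in $B$ has all four ends on one path $S_e$. Given such a cross, take a shortest path in $B$ from a foot not on $S_e$ to the cross. It meets one of the two paths. Use it to replace the end of that path which is first or last among the four ends on $S_e$. The result is a cross of a kind already excluded. Hence $B$ includes no cross.

The two paths theorem ([6]; see also [5, Section 3]) says that if a circuit $D$ of a graph has no cross, then either the graph can be drawn in a disc with boundary $D$, or some set $Y$ of at least two vertices, disjoint from $D$, has at most three neighbors outside $Y$. Apply it to $S_C\cup B$. In the second case, add to $Y$ each neighbor that sends at least two edges to $Y$. The resulting set is left by at most three edges of $H$, contrary to (H). $\square$

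## 4. PATCHES

In this section we assume that there is no stagger.

**(4.1)** *Let $U$ be the union of a ladder at $uv$, its legs and $Z$, and let $uu_1z_1z_2u_2$ be a pentagon. No $U$-bridge with a foot on the rail $u_1u_2$ is attached to $z_1z_2$, or to both $u_1z_1$ and $u_2z_2$.*

*Proof.* The first case gives a stagger by (2.2)(c). In the second, the bridge includes a chord joining $u_1z_1$ to $u_2z_2$, and a path from the rail to the interior of this chord. Rerouting along the chord changes only $Z$ and produces the first case. $\square$

**(4.2)** *Let $B$ be a wide $S$-bridge, and let $P$ be an $S$-path not in $B$ whose span contains a foot of $B$. Then some model has a wide bridge with more edges than $B$.*

*Proof.* Let $B$ be wide at $C$. Suppose first that a removable piece $R$ contains a foot of $B$. Reroute along $P$, deleting $R$. Then $B\cup R$ lies in a single bridge $B'$, and we check that $B'$ is wide.

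- In type 0 we have $A(B')\supseteq A(B)$.
- In type 1 the branch vertex $u$ of the span lies on $C$. The bridge $B'$ is attached to two edges at $u$. It is also attached either to the edge of $C$ opposite $u$, or to both edges of $C$ adjacent to that edge.
- In type 2 we have $R=S_{uv}$ with $uv\in E(C)$. The bridge $B'$ is attached to $uu_2$, to $vv_2$, and to an edge of $C$ disjoint from $uv$.

In each case no path of length three includes $A(B')$.

We may therefore assume that $P$ is a chord parallel to $uv$ and joining $uu_1$ to $vv_1$, that $uv\notin A(B)$, and that $B$ has a foot $x$ on the piece in $S_{uu_1}$. This piece is the rail $u_1u_2$ of the ladder formed by $P$ and its span. If $uv\notin E(C)$, then $C$ includes $u_1uu_2$, contrary to (4.1). So $C=u_1uvv_jz$ for some $j$ and $z$. Since $B$ is wide, it is attached to $vv_j$ and to one of $u_1z,zv_j$.

Suppose $j=2$. Take a path of $B$ from $x$ to $S_{vv_2}$, and continue it along $S$ to $v$. Together with the two arcs of the ladder from $x$ to $v$, it forms a twist, contrary to (3.1).

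Suppose $j=1$. Then $B$ includes an exit from $x$ landing on $u_1z$ or $zv_1$. As there is no stagger, (2.2) shows that it lands on $u_1z$ and that the third neighbor $z'$ of $u_1$ is adjacent to $v_1$. But then $u_1zv_1z'$ is a circuit of length four. $\square$

The next proof uses Tutte's device of rerouting so as to maximize one bridge [10].

**(4.3)** *If there is no stagger, then $H$ is a patching of $G$.*

*Proof.* We use induction on $|V(H)|-|V(G)|$, and may assume that $H\not\cong G$.

(1) *Some model has a wide bridge.*

Since $H$ is 2-connected, each model $S$ has an $S$-path. A path of type $j$ and its span form a circuit with $j+2$ legs to the rest of $S$, and we apply (2.1) to this circuit.

For $j=0$, with both ends on $S_e$, let $Z$ represent $G\backslash e$. The exit is then a path of type at least 1 for a suitable model. For $j=1$, with branch vertex $u$, let $Z$ represent $G\backslash u$. The exit starts between the legs to two neighbors $u_1,u_2$ of $u$, and lands on an edge $h$ that is disjoint from $uu_1$, say. Deleting a suitable arc gives a model in which the exit joins $uu_1$ to $h$, so it is a chord. For $j=2$ we obtain a ladder with an exit, and (2.2)(c) applies. This proves (1).

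Choose a model $S$ and a bridge $B$, wide at a pentagon $C$, with $|E(B)|$ maximum. Subject to that, minimize the total length of the paths representing the spokes of $C$. Let $K$ be obtained from $S\cup B$ by suppressing the vertices of degree two.

(2) *$K$ has girth at least five.*

Suppose that a circuit $D$ of $S\cup B$ has at most four vertices of degree three in $S\cup B$. Then $D\not\subseteq S$. Since $H$ has girth at least five, $D$ contains a vertex of degree two in $S\cup B$, and this is a foot of another $S$-bridge. Hence $D$ contains two feet of $B$ and a vertex $w$ of $B\backslash V(S)$, and so it has at most one branch vertex. Let $T\subseteq S_C$ be the subpath of $D$ that contains the vertex of degree two, has feet $y,z$ of $B$ as its ends, and contains no other foot of $B$.

Consider the bridges other than $B$ with a foot in $T$. If all their feet are in $T$, then their vertices and the interior of $T$ form a set that violates (H). So some $S$-path $P$ not in $B$ runs from a vertex $s$ of $T$ to a vertex outside $T$. By (4.2) its span avoids $y$ and $z$. Therefore $T$ contains a branch vertex $u$, and the span leaves $T$ along the spoke $uv$. It follows that $D=T\cup ywz$.

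If $P$ has type 1, reroute along $P$, deleting $T[s,u]$. Then $B$ is still wide at $C$, the spoke $uv$ is represented by a shorter path, and the other spokes are unchanged. This contradicts our choice.

So $P$ is a chord parallel to $uv$. In the ladder formed by $P$ and its span, replace $T[s,u]$ by the other arc of $D$ between $s$ and $u$, shortening two legs accordingly. This gives a ladder at $uv$ with rail $ywz$. Now $B\backslash\{y,z\}$ lies in a bridge with foot $w$. Since $B$ is wide, that bridge is attached to the edge of $C$ opposite $u$, or to both edges of $C$ adjacent to it. This contradicts (4.1) and proves (2).

By (2) and (3.3)(b), $K$ is obtained from $G$ by patching $C$.

Let $S^*$ be any model of $K$ in $H$. It is the union of a model $S'$ of $G$ and a subdivision $B'$ of $B$. The $S'$-bridge including $B'$ is wide, so it equals $B'$ by the maximality of $B$. Thus every $S^*$-path is an $S'$-path not in $B'$, and by (4.2) its span in $S'$ contains no foot of $B'$. That span therefore has the same branch vertices in $S^*$ as in $S'$.

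It follows that no $S^*$-path joins diverse edges of $K$, and that a stagger for $K$ would be a stagger for $G$. By induction $H$ is a patching of $K$, and hence of $G$. $\square$

## 5. BILADDERS

The sliding argument in the next proof adapts [7, (7.2) and (7.3)].

**(5.1)** *If there is a stagger, then $G$ is a biladder $\Lambda_p$, and $H$ contains $\Lambda_{p+2}$.*

*Proof.* We can name the vertices so that the stagger consists of

- a chord $P$ parallel to $u_0v_0$, joining $u_0u_1$ to $v_0v_2$, and
- a chord $P'$ parallel to $u_1v_1$, joining $u_0u_1$ to $v_1v_{-1}$,

whose spans overlap in $S_{u_0u_1}$. Let $u_2$ and $v_3$ be the third neighbors of $u_1$ and $v_1$.

Reroute along $P'$. The old path $S_{u_1v_1}$ now joins $u_1u_2$ to $v_1v_3$, and $P$ joins $u_1u_2$ to $v_0v_2$. By (G), $u_2$ is adjacent to $v_2$. The two new spans overlap, so we have a stagger of the same form with all indices increased by one.

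Repeating this in both directions gives vertices $u_i,v_i$ $(i\in\mathbb Z)$ such that $u_i$ has neighbors $u_{i-1},v_i,u_{i+1}$, and $v_i$ has neighbors $v_{i-2},u_i,v_{i+2}$. Choose $p>0$ minimum such that $\{u_i,v_i\}$ meets $\{u_{i+p},v_{i+p}\}$ for some $i$. The girth of $G$ gives $p\ge5$.

The neighbors of the common vertex are listed in two ways. For each neighbor the two indices differ by a positive amount, and hence by at least $p$. The three differences sum to $3p$, so each equals $p$. Thus $u_i=u_{i+p}$ or $v_i=v_{i+p}$, and the corresponding equality holds for each neighbor. It follows that both sequences have period $p$.

Now $G$ is connected, since otherwise some $S$-path would join edges of different components. So $G=\Lambda_p$, the values $p=6,8$ being excluded by girth. Finally, $S\cup P\cup P'$ is a subdivision of $\Lambda_{p+2}$. $\square$

We need a special case of the framework theorem of Robertson, Seymour and Thomas [8, 7.1], in which the fixed subgraph is null and the framework consists of region boundaries. Conditions (a), (b), (c) below imply their (E2), (E3), (E6), respectively. Their (E1) holds by the connectivity of $H$, and the remaining conditions are vacuous.

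**(5.2)** *Let a cubic graph $K$ be drawn in a surface so that every region is a disc bounded by an induced circuit, and any two of these circuits share at most one edge. Let a cyclically 5-connected cubic graph $H$ contain $K$. Suppose that for every model $S$ of $K$ in $H$:*

*(a) every $S$-path joins edges that lie on a common region;*

*(b) if three pairwise diverse edges lie pairwise on common regions, then all three lie on one region;*

*(c) no cross on the image of a region boundary consists of two paths that each join diverse edges.*

*Then $H$ can be drawn in the same surface.*

**(5.3)** *If $G$ is the Dodecahedron, then $H$ is planar.*

*Proof.* We apply (5.2) with $K=G$. No region has two diverse edges, so (b) and (c) hold. Condition (a) is clear for paths of types 0 and 1.

Let a chord parallel to $uv$ join $uu_1$ to $vv_1$, in the notation of Section 2. By (2.1) there is a ladder at $uv$ with cyclic order $u_1,u_2,v_2,v_1$ that has an exit. By (2.2) and symmetry, one of the paths $u_1uvv_1$, $u_2uvv_2$ lies on a pentagon. Every pentagon of $G$ bounds a region, and the other region at $uv$ then contains the other path. So (a) holds. $\square$

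**(5.4)** *If $G$ is the Petersen graph and $H$ contains $\Lambda_7$, then $H$ is projective planar.*

*Proof.* Draw $K=\Lambda_7$ in the projective plane, with regions bounded by the pentagons $F_i=u_{i-1}u_iu_{i+1}v_{i+1}v_{i-1}$ and by the heptagon $N$ on the vertices $v_i$. Let $S$ be a model of $K$, and put $r_i=u_iv_i$. Deleting $r_i$ and $r_{i+1}$ gives a model $S^i$ of $G$, in which the five remaining indices, taken in cyclic order, give the standard labeling of $\Lambda_5$. We verify the conditions of (5.2).

Diverse edges on a common region lie on $N$, so (b) holds.

A path joining diverse edges of $N$ separates three consecutive vertices of $N$ from the other four. The vertices $v_0,v_1$ are at distance three on $N$, so at most one of them is among those three. Hence the path is a chord of $S^0$, in which $N$ has become a pentagon. Thus (c) follows from (3.3)(a).

For (a), let $P$ join edges $e,f$ that lie on no common region. Up to rotation and reflection of the indices there are three cases.

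*Case 1: $e=r_1$.* In $S^2$ the path $S_{r_3}$ is a chord parallel to $r_1$. In the resulting ladder, $S_{r_1}$ is the rung between the legs to $u_0$ and $v_6$. We have $f\notin E(F_0\cup F_2)$, so $P$ is an exit from this rung unless $f\in\{r_2,u_3u_4,v_3v_5\}$. By (2.2)(a) an exit would land on $u_0u_6$ or $u_6v_6$, and both lie on $F_0$. Hence $f\in\{r_2,u_3u_4,v_3v_5\}$. The reflection $i\mapsto2-i$ gives $f\in\{r_0,u_5u_6,v_4v_6\}$ as well, a contradiction.

*Case 2: $e=u_0u_1$ and $f\in\{u_2u_3,u_3u_4\}$.* In $S^2$ the path $P$ has type 1. Reroute along it, deleting the piece that contains $u_2$. Then $S_{u_1u_2}\cup S_{r_2}$ joins $u_1v_1$ to $v_0v_4$, and these are diverse edges of $G$.

*Case 3: $e=v_6v_1$ and $f\in\{u_1u_2,u_2u_3,u_3u_4\}$.* If $f=u_1u_2$, then $P$ and $S_{r_1}$ are crossing chords on the pentagon $u_6u_0u_3v_3v_6$ of $S^1$, contrary to (3.3)(a). Otherwise $P$ joins the diverse edges $v_6v_1$ and $u_2u_5$ in $S^3$.

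Thus (a) holds, and (5.2) applies. $\square$

We also quote two elementary facts from [7, (7.4) and (7.5)]. Both are seen by deleting two consecutive edges $u_iv_i$, $u_{i+1}v_{i+1}$.

**(5.5)** *Let $\Lambda_p$ be a biladder. Every circuit expansion of $\Lambda_{p+2}$ contains a circuit expansion of $\Lambda_p$. If $p\ne5,10$, then every handle expansion of $\Lambda_{p+2}$ contains a handle expansion of $\Lambda_p$.*

*Proof of (1.2).* If there is no stagger, then (i) holds by (4.3). Otherwise $G=\Lambda_p$ and $H$ contains $\Lambda_{p+2}$, by (5.1). If $p=5$ or $p=10$, then (iii) or (iv) holds by (5.4) or (5.3).

For other $p$, let $q$ be the largest integer of the same parity as $p$ such that $H$ contains $\Lambda_q$. By (5.5), $H$ contains no handle expansion of $\Lambda_q$. By (5.1) applied to $\Lambda_q$, there is no stagger for $\Lambda_q$. So (ii) holds by (4.3). $\square$

## 6. CONSEQUENCES AND A CONVERSE

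To recover circuit expansions we need a planar lemma in the spirit of [2, 3].

**(6.1)** *Let $G$ be a cubic graph of girth at least five, and let a cyclically 5-connected graph $K$ be obtained from $G$ by patching a pentagon $C$. Then $G$ is cyclically 5-connected, and $K$ contains a circuit expansion of $G$.*

*Proof.* Suppose that $|\delta_GY|\le4$ and that both $Y$ and its complement include a circuit. We may assume that $Y$ has at most two vertices of $C$. Then $Y-V(C)$ has at least three vertices and is left by at most four edges, in $K$ as well as in $G$. This contradicts (H). Since $G$ is cubic and has girth at least five, the first statement follows.

Let $J$ be the patch, and choose $X\subseteq V(J)$ minimal with $|X|\ge6$ and $|\delta X|\le5$. By (H), $|\delta X|=5$ and $K|X$ is 2-connected. By Menger's theorem there are five edge-disjoint paths from $X$ to $V(K)-V(J)$. Hence the ends $a_1,\dots,a_5$ in $X$ of the edges of $\delta X$ lie on the outer circuit $D$ of $K|X$, and they are linked to the spokes of $C$ in cyclic order.

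No two of the $a_i$ are adjacent. Otherwise deleting them would give a smaller set left by five edges, so $|X|=7$ by minimality. Then $K|X$ would be a theta with some $a_i$ on each strand, whereas they all lie on $D$.

If $D$ had two bridges in $K|X$, then by planarity deleting two edges of $D$ would split $X$ into two sets, each including a circuit. One of these contains at most two $a_i$, contrary to (H). So there is exactly one bridge, and $I=K|(X-V(D))$ is connected and has at least three vertices.

Suppose that $I$ has a cut-edge. Each of its two sides sends at least two edges to $D$. By planarity the two sets of feet lie in disjoint arcs of $D$, which we take to be minimal. One arc contains at most two $a_i$. Together with its side of $I$ it forms a set $X'$ that includes a circuit and has $|\delta X'|\le5$. By (H) the arc contains exactly two $a_i$, and so it has at least three feet. Then $|X'|\ge6$, contrary to the minimality of $X$.

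Thus $I$ is 2-connected. The edges from $D$ to $I$ end at distinct vertices of the outer circuit of $I$, in cyclic order. Keeping that circuit, $D$, and one such edge between each two consecutive $a_i$ gives a circuit expansion of $G$. $\square$

*Proof of (1.5).* Suppose that $H$ contains no handle expansion of $G$, and apply (1.2). In (i) and (ii), every graph in the sequence of patchings is cyclically 5-connected, by (6.1) applied backwards from $H$. In particular $G$ is cyclically 5-connected in all four outcomes. If the sequence is non-empty, then $H$ contains a circuit expansion of $G$, by (6.1) and (5.5). If it is empty, then both graphs are biladders. $\square$

**(6.2)** *No handle expansion of a cubic graph of girth at least five is contained in a biladder.*

*Proof.* In a biladder every edge lies on a pentagon and is a spoke of a pentagon. The new edge of a handle expansion is not a spoke of a pentagon, for otherwise the original graph would have a circuit of length four. In a circuit expansion at $C$, the spokes of $C$ lie on no pentagon, because such a pentagon would give a shorter circuit of the original graph. So neither kind of expansion is a biladder.

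It remains to show that every cubic graph of girth at least five contained in a biladder $H$ is itself a biladder. If not, take a largest counterexample. By (1.5), $H$ contains a handle or circuit expansion of it, which is a larger counterexample. $\square$

*Proof of (1.6).* Perform handle expansions as long as the result is contained in $H$. The final graph has girth at least five, and by (6.2) it is not a biladder. Now apply (1.2). $\square$

**(6.3)** *No handle expansion of the Petersen graph is projective planar, and no handle expansion of the Dodecahedron is planar.*

*Proof.* By Euler's formula, every region is a pentagon in any drawing of the Petersen graph in the projective plane, and in any drawing of the Dodecahedron in the sphere. No two edges of a pentagon are diverse. $\square$

*Proof of (1.4).* The "if" part follows from (6.2) and (6.3). For the converse apply (1.2). It suffices to treat the case in which $H$ is obtained by patching one pentagon of a cubic graph $K$ of girth at least five that contains $G$.

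The patch has at least seven vertices, so dodecahedral connectivity gives $|V(K)|-5\le6$. Hence $K$, and with it $G$, is the Petersen graph. Every pentagon of the Petersen graph bounds a region in some drawing in the projective plane, so $H$ is projective planar. $\square$

*Proof of (1.3).* The first statement follows from (6.3). Let $G$ have no planar shore, and let $G'$ be a handle expansion of $G$. Clearly $G$ does not contain $G'$, and by (6.2) neither does any biladder. It therefore suffices to prove the following.

(1) *If $K'$ is obtained from $K$ by patching a pentagon $C$, and $K'$ contains $G'$, then $K$ contains $G'$.*

Let $L$ be the part of a model of $G'$ that lies in the patch or on the spokes of $C$, with the spokes regarded as pendant edges. Then $L$ is drawn in a disc with at most five leaves, all on the boundary. It has at most seven branch vertices, since otherwise deleting the handle would give a planar shore of $G$.

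Suppose that $L$ has two circuits. Since $G'$ has girth at least five, $L$ then includes a theta whose strands have one, two and two interior branch vertices. Each of these five vertices is joined to a leaf by a path otherwise disjoint from the theta. This is impossible in a disc.

If $L$ has exactly one circuit, then every branch vertex on it leads to a leaf. So $L$ is a subdivision of $C$ with its five spokes, in the same cyclic order.

Otherwise $L$ is a plane forest with at most five leaves. Every such forest can be realized in $C$ and its spokes. A tree on all five leaves is obtained by deleting one edge of $C$, and smaller trees are subtrees of these. Two components have at most three leaves each, and they can be realized on disjoint arcs of $C$.

In every case $L$ can be replaced by an equivalent subgraph of $C$ and its spokes. This proves (1), and hence (1.3). $\square$

## REFERENCES

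1. R. E. L. Aldred, D. A. Holton and B. Jackson, Uniform cyclic edge connectivity in cubic graphs, *Combinatorica* **11** (1991), 81–96.
2. D. Barnette, On generating planar graphs, *Discrete Math.* **7** (1974), 199–208.
3. J. W. Butler, A generation procedure for the simple 3-polytopes with cyclically 5-connected graphs, *Canad. J. Math.* **26** (1974), 686–708.
4. W. McCuaig, Edge reductions in cyclically $k$-connected cubic graphs, *J. Combin. Theory Ser. B* **56** (1992), 16–44.
5. S. Norin and R. Thomas, Non-planar extensions of subdivisions of planar graphs, *J. Combin. Theory Ser. B* **121** (2016), 326–366; corrected version, arXiv:1402.1999.
6. N. Robertson and P. D. Seymour, Graph minors IX. Disjoint crossed paths, *J. Combin. Theory Ser. B* **49** (1990), 40–77.
7. N. Robertson, P. D. Seymour and R. Thomas, Cyclically five-connected cubic graphs, *J. Combin. Theory Ser. B* **125** (2017), 132–167; arXiv:1503.02298.
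8. N. Robertson, P. D. Seymour and R. Thomas, Excluded minors in cubic graphs, *J. Combin. Theory Ser. B* **138** (2019), 219–285; arXiv:1403.2118.
9. W. T. Tutte, Convex representations of graphs, *Proc. London Math. Soc.* **10** (1960), 304–320.
10. W. T. Tutte, How to draw a graph, *Proc. London Math. Soc.* **13** (1963), 743–767.
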